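\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Single Supersolution for $SO(4)$-Equivariant Yang--Mills Flow on $\mathbb{S}^4\times SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tribe recently proved that Yang--Mills flow on the trivial $SU(2)$ bundle over $\mathbb S^4$ carries every smooth $SO(4)$-equivariant connection to the trivial one. The proof rests on a metastability analysis of concentrated instanton--anti-instanton pairs. We give a short proof by the comparison principle. One explicit supersolution lies above the initial data, however large, and decays to zero. This yields long-time existence and convergence together, and leads to the optimal rate $e^{-6t}$.
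\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\bigskip

\section{Introduction}

\subsection{Background}

A family of connections $A(t)$ evolves by Yang--Mills flow if
\begin{equation}\label{YMF}
\partial_tA=-d_A^*F_A,
\end{equation}
that is, by steepest $L^2$-descent of the energy $YM(A)=\frac12\int|F_A|^2\,dV$. On closed four-manifolds the local theory is due to Struwe \cite{Struwe}. Singularities in finite time were excluded by Schlatter, Struwe and Tahvildar-Zadeh \cite{SST} for $SO(4)$-equivariant connections over a ball, and by Waldron \cite{Waldron} without any symmetry. Curvature can still concentrate as $t\to\infty$; examples on $\mathbb R^4$ are given by Sire et al.\ \cite{SWZ,SWZZ}.

On the trivial $SU(2)$ bundle over the round $\mathbb S^4$, the natural candidate for such concentration has an instanton shrinking at one pole and an anti-instanton at the other. Tribe \cite{Tribe} showed that, contrary to expectation, this never happens under $SO(4)$ symmetry: all equivariant solutions converge to the trivial connection. The purpose of this paper is to give an elementary proof of that theorem.

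\subsection{Outline of Results}

In Section 2 we rederive the symmetry reduction used in \cite{Tribe}. An equivariant connection is a fixed one-form multiplied by a function $b$ of the polar angle $\theta$. If $b$ is regarded as a function on $\mathbb S^6$, then \eqref{YMF} reads
$$
b_t=\Delta_{\mathbb S^6}b-6b+12b^2-8\sin^2\theta\,b^3.
$$

Section 3 contains the main estimate. If $|b|\le h_0$ at time zero, then
\begin{equation}\label{sandwich}
-h_0e^{-6t}\;\le\; b(\theta,t)\;\le\; h_0e^{-6t}+\frac{m(t)}{1-m(t)^2\cos^2\theta},
\end{equation}
where $m(t)\in[0,1)$ solves an explicit first-order ODE and tends to zero. In Section 4 we pass from \eqref{sandwich} to smooth convergence by parabolic regularity.

The outcome is the following statement. Apart from the rate of convergence, it is \cite[Theorem 1.1]{Tribe}. Equivariance has the same meaning as in that paper, and is defined in \eqref{equivariance} below.

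\begin{theorem}\label{main}
For every smooth $SO(4)$-equivariant connection $A_0$ on $\mathbb S^4\times SU(2)$, equation \eqref{YMF} has a unique smooth solution $A(t)$, $0\le t<\infty$, with $A(0)=A_0$. This solution is $SO(4)$-equivariant and tends to the trivial flat connection in $C^\infty$. More precisely, for each $\ell\ge0$ there is a constant $C_\ell$, depending on $A_0$, such that
$$
\|A(t)\|_{C^\ell(\mathbb S^4)}\le C_\ell\,e^{-6t}\qquad\text{for all }t\ge0.
$$
In particular, no bubble forms as $t\to\infty$.
\end{theorem}

We take as known only textbook parabolic theory, stated in subsection 3.1, and Whitney's theorem on even functions. No result of \cite{Tribe} is assumed.

\subsection{Comparisons and Outlook}

Both terms on the right of \eqref{sandwich} occur separately in \cite{Tribe}. The first appears there, with a minus sign, as a lower barrier, and we use the same lower barrier. The second is a reparametrisation of Tribe's glued instanton--anti-instanton profile $u_\lambda$ of scale $\lambda$; see Remark \ref{glued}.

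Working with $a=b\sin^2\theta$, Tribe builds two upper barriers. One has the form $u_{\lambda(t)}+ku_\mu$ with $k$ and $\mu$ fixed. It covers arbitrary data, but its scale $\lambda(t)$ tends to zero, so it does not exclude bubbling. The other is $u_{\lambda(t)}$ alone. It decays, but applies only once $\sup a<1$. The hardest part of \cite{Tribe} is to show that the solution does fall below height $1$. This is done by adapting the theory of Carr and Pego \cite{CarrPego}, with modulation coordinates, spectral and weighted coercivity estimates, and a bootstrap argument.

We avoid that step by letting the term added to $u_\lambda$ decay in time. The idea comes from Fife and McLeod \cite{FifeMcLeod}, who obtained barriers for bistable reaction--diffusion equations by adding an exponentially decaying constant to a front, and absorbing the error by a shift of the front. The speed of the shift is integrable in time, so the front moves only a bounded distance. Here the position of the front is $\log\lambda$, and a bounded shift means that the scale cannot collapse. Barriers with a moving scale are also classical for equivariant geometric flows; see \cite{CDY,SST}. What is new in this paper is the observation that a barrier of Fife--McLeod type exists for this equation with a correction of arbitrary size, and that the same barrier follows the solution all the way to zero.

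Without symmetry, Dayaprema and Waldron \cite{DW} proved convergence to a flat connection when the initial energy is less than that of an instanton--anti-instanton pair, and Waldron and Yin \cite{WY} found obstructions to such configurations arising as limits of Yang--Mills connections. Our argument needs no bound on the energy, but it depends on having a scalar equation. It does not address the non-equivariant questions raised in \cite{Tribe}.

\section{Geometric Setting}

The material in this section is known; compare \cite[Sections 2 and 3.1]{Tribe} and \cite{SST}. We include proofs to keep the paper self-contained.

\subsection{The Equivariant Ansatz}

We identify $SU(2)$ with the unit quaternions and $\mathfrak{su}(2)$ with $\operatorname{Im}\mathbb H$. We take $\mathbf i,\mathbf j,\mathbf k$ to be orthonormal; this normalisation has no effect on \eqref{YMF}. Points of the unit sphere $\mathbb S^4\subset\mathbb R\times\mathbb H$ are written
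$$
(x,y)=(\cos\theta,\sin\theta\,\omega),\qquad \theta\in[0,\pi],\quad\omega\in\mathbb S^3,
$$
and throughout we set
$$
s:=\sin^2\theta=1-x^2.
$$
We view $\mathbb S^4$ as a subsphere of $\mathbb S^6\subset\mathbb R\times\mathbb H\times\mathbb R^2$, where $x=\cos\theta$ is again the first coordinate. A function on either sphere is \emph{zonal} if it depends only on $x$.

A connection on $\mathbb S^4\times SU(2)$ is an $\operatorname{Im}\mathbb H$-valued one-form $A$ on $\mathbb S^4$, with curvature $F_A=dA+A\wedge A$. The trivial connection is $A=0$. The group $SO(4)$ acts by the maps $\gamma_{p,q}(x,y)=(x,pyq^{-1})$, and $A$ is \emph{$SO(4)$-equivariant} if
\begin{equation}\label{equivariance}
\gamma_{p,q}^*A=qAq^{-1}\qquad\text{for all }p,q\in SU(2).
\end{equation}
The smooth one-form $\sigma:=\operatorname{Im}(\bar y\,dy)$ has this property, and so does its product with any zonal function.

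\begin{lemma}\label{ansatz}
Every smooth $\operatorname{Im}\mathbb H$-valued one-form $A$ satisfying \eqref{equivariance} equals $b\sigma$, where $b$ is the restriction to $\mathbb S^4$ of a smooth zonal function on $\mathbb S^6$.
\end{lemma}

\begin{proof}
The great circle $z(\theta)=(\cos\theta,\sin\theta)$, $\theta\in\mathbb R$, meets every orbit. Along it the tangent space to $\mathbb S^4$ is $\mathbb Rz'(\theta)\oplus\operatorname{Im}\mathbb H$. The maps $\gamma_{q,q}$ fix the circle pointwise and act on the second summand by $v\mapsto qvq^{-1}$, which gives all rotations of $\operatorname{Im}\mathbb H$. By \eqref{equivariance}, $A(z'(\theta))$ is fixed by all rotations, and the restriction of $A$ to the second summand commutes with them. Hence
$$
A(z'(\theta))=0,\qquad A_{z(\theta)}(v)=g(\theta)v\quad\text{for }v\in\operatorname{Im}\mathbb H,
$$
with $g$ real, smooth and $2\pi$-periodic. Applying \eqref{equivariance} to $\gamma_{-1,1}$ shows that $g$ is odd, so it vanishes on $\pi\mathbb Z$. Thus $b:=g/\sin\theta$ is smooth, and even about both $0$ and $\pi$. For the form $\sigma$ the function $g$ is $\sin\theta$. Therefore $A=b\sigma$ along the circle, and by equivariance everywhere.

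By Whitney's theorem \cite{Whitney}, a smooth even function of one variable is a smooth function of the square of that variable. As $\theta^2$ and $(\pi-\theta)^2$ are smooth near the respective poles of $\mathbb S^6$, the function $b$ is smooth on $\mathbb S^6$.
\end{proof}

\subsection{Reduction of the Flow}

For a function $b$ on $\mathbb S^6$ define
$$
N(b):=\Delta b-6b+12b^2-8sb^3,
$$
where $\Delta$ is the Laplacian of $\mathbb S^6$. On zonal functions $\Delta=s\,\partial_x^2-6x\,\partial_x$, so that
\begin{equation}\label{Nzonal}
N(b)=s\,(b_{xx}-8b^3)-6xb_x-6b+12b^2.
\end{equation}

\begin{lemma}\label{reduction}
If $b$ is a smooth zonal function on $\mathbb S^6$ and $A=b\sigma$, then $-d_A^*F_A=N(b)\,\sigma$.
\end{lemma}

\begin{proof}
By continuity we may work away from the poles. There $\sigma=s\eta$, where
$$
\eta=\bar\omega\,d\omega=\mathbf i\,\eta^1+\mathbf j\,\eta^2+\mathbf k\,\eta^3
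$$
and $\eta^1,\eta^2,\eta^3$ is an orthonormal coframe of $\mathbb S^3$. Put $a=sb$, so that $A=a\eta$. Since $d\eta=-\eta\wedge\eta$,
$$
F_A=a_x\,dx\wedge\eta+(a^2-a)\,\eta\wedge\eta.
$$
On $\mathbb S^4$ we have $|dx|^2=s$, $|\eta|^2=3/s$, $|\eta\wedge\eta|^2=12/s^2$ and $dV=s\,dx\,dV_{\mathbb S^3}$. It follows that
$$
YM(a\eta)=6\pi^2\int_{-1}^1\Bigl(\frac{s\,a_x^2}{2}+\frac{2(a^2-a)^2}{s}\Bigr)dx,
\qquad
\langle\phi\eta,\psi\eta\rangle_{L^2}=6\pi^2\int_{-1}^1\phi\psi\,dx
$$
for zonal $\phi,\psi$. The map $A\mapsto d_A^*F_A$ commutes with isometries and with conjugation by constants, so $d_A^*F_A$ satisfies \eqref{equivariance}. By Lemma \ref{ansatz}, $-d_A^*F_A=\psi\eta$ for some zonal $\psi$. The first variation of $YM$ in the direction $\phi\eta$, for $\phi\in C_c^\infty(-1,1)$, equals $\langle d_A^*F_A,\phi\eta\rangle_{L^2}$. Comparing with the formulae above gives
$$
\psi=(sa_x)_x-\frac{4a(2a-1)(a-1)}{s}.
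$$
For $a=sb$ we have
$$
(sa_x)_x=s\,(sb_{xx}-6xb_x-6b)+4b,
\qquad
\frac{4a(2a-1)(a-1)}{s}=8s^2b^3-12sb^2+4b.
$$
Hence $\psi=sN(b)$, as required.
\end{proof}

Solutions of $b_t=N(b)$ therefore give solutions of \eqref{YMF}. The usual energy argument shows that there are no others with the same initial data.

\begin{lemma}\label{unique}
Two smooth solutions $A,\tilde A$ of \eqref{YMF} on $\mathbb S^4\times[0,T]$ which agree at $t=0$ coincide.
\end{lemma}

\begin{proof}
Let $\alpha=A-\tilde A$. Then $d_A\alpha=F_A-F_{\tilde A}+\alpha\wedge\alpha$ and $d_{\tilde A}\alpha=F_A-F_{\tilde A}-\alpha\wedge\alpha$. With norms and inner products taken in $L^2$,
\begin{align*}
\frac12\frac{d}{dt}\|\alpha\|^2
&=-\langle F_A,d_A\alpha\rangle+\langle F_{\tilde A},d_{\tilde A}\alpha\rangle\\
&=-\|F_A-F_{\tilde A}\|^2-\langle F_A+F_{\tilde A},\alpha\wedge\alpha\rangle
\le C\|\alpha\|^2,
\end{align*}
because both curvatures are bounded. Gr\"onwall's inequality gives $\alpha=0$.
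\end{proof}

\section{Long-Time Existence}

\subsection{Short-Time Existence and Comparison}

From now on we study the problem
\begin{equation}\label{beqn}
b_t=N(b)\quad\text{on }\mathbb S^6,\qquad b(\cdot,0)=b_0\in C^\infty(\mathbb S^6).
\end{equation}
This is a semilinear heat equation on a closed manifold, whose nonlinearity is a polynomial in $b$ with smooth coefficients and no constant term. We use three standard facts; see \cite[Chapter 15, \S1]{Taylor} and \cite[Chapters II, IV and VII]{Lieberman}.

\begin{enumerate}[label=(P\arabic*)]
\item \emph{Local existence.} Problem \eqref{beqn} has a unique smooth solution on a maximal interval $[0,T_{\max})$. If this solution is bounded, then $T_{\max}=\infty$.

\item \emph{Maximum principle.} Let $v$ be smooth and $V$ bounded on $\mathbb S^6\times[0,T]$. If $v_t\ge\Delta v+Vv$ and $v(\cdot,0)\ge0$, then $v\ge0$. Applying this to a difference, a smooth supersolution ($w_t\ge N(w)$) which starts above $b$ stays above $b$, and a smooth subsolution which starts below $b$ stays below $b$.

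\item \emph{Interior estimates.} If $b$ is a smooth solution with $|b|\le R$ on $\mathbb S^6\times[t-1,t]$, then the $L^p$ and Schauder estimates give, for each $\ell\ge0$,
$$
\|b(\cdot,t)\|_{C^\ell(\mathbb S^6)}\le C(\ell,R)\sup_{\mathbb S^6\times[t-1,t]}|b|.
$$
\end{enumerate}

The equation is invariant under the rotations of $\mathbb S^6$ which fix the poles. By uniqueness, $b$ is zonal whenever $b_0$ is.

\subsection{A Decaying Global Supersolution}

For $0\le m<1$ define smooth zonal functions on $\mathbb S^6$ by
$$
D:=1-m^2x^2\in(0,1],\qquad B_m:=\frac mD.
$$

\begin{lemma}\label{key}
For all constants $m\in[0,1)$ and $h\ge0$,
$$
N(B_m+h)\le-6h+\frac{1-m}{D^2}\Bigl(24h(2+h)-6m(1-m)\Bigr).
$$
\end{lemma}

\begin{proof}
Write $B=B_m$. Differentiating, and using $m^2x^2=1-D$, we find
$$
B_x=\frac{2m^3x}{D^2},
\qquad
B_{xx}=\frac{2m^3}{D^2}+\frac{8m^5x^2}{D^3}=8B^3-\frac{6m^3}{D^2}.
$$
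Substitution in \eqref{Nzonal} gives
\begin{equation}\label{NB}
D^2N(B)=-6m^3(1-x^2)-12m^3x^2-6m(1-m^2x^2)+12m^2=-6m(1-m)^2.
\end{equation}
Next, as $s,B,h\ge0$,
\begin{equation}\label{NBh}
\begin{aligned}
N(B+h)-N(B)&=-6h+12h(2B+h)-sh\,(24B^2+24Bh+8h^2)\\
&\le-6h+12h(2B+h)(1-sB).
\end{aligned}
\end{equation}
The last two factors satisfy
$$
0\le 2B+h\le\frac{2+h}{D},
\qquad
0\le 1-sB=\frac{(1-m)(1+mx^2)}{D}\le\frac{2(1-m)}{D}.
$$
Inserting these bounds and \eqref{NB} into \eqref{NBh} proves the lemma.
\end{proof}

The essential feature of this inequality is the factor $1-m$. It will keep $m$ away from $1$, where $B_m$ becomes singular at the poles.

\begin{proposition}\label{decay}
The solution of \eqref{beqn} exists for all $t\ge0$, and
$$
\|b(\cdot,t)\|_{L^\infty}\le Ce^{-\kappa t},
$$
where $C$ and $\kappa>0$ depend only on $h_0:=\|b_0\|_{L^\infty}$.
\end{proposition}

\begin{proof}
Put $h(t)=h_0e^{-6t}$ and $K=24h_0(2+h_0)$, so that $24h(2+h)\le Ke^{-6t}$. Let $m(t)$ solve
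\begin{equation}\label{ODE}
m'=(1-m)\bigl(Ke^{-6t}-3m(1-m)\bigr),\qquad m(0)=0.
\end{equation}
The constant $1$ solves the same ODE, so $m<1$. Then $m'\ge-3(1-m)^2m$, so $m\ge0$. In particular $m$ is defined for all $t\ge0$. Integrating $(\log(1-m))'\ge-Ke^{-6t}$ gives
$$
1-m(t)\ge\delta:=e^{-K/6}.
$$
Set $\kappa:=3\delta^2\in(0,3]$. Now \eqref{ODE} gives $m'\le Ke^{-6t}-\kappa m$. Hence $(e^{\kappa t}m)'\le Ke^{-3t}$, and $m\le\frac K3e^{-\kappa t}$. Since $D\ge1-m\ge\delta$, the function
$$
w:=B_{m(t)}+h(t)
$$
satisfies
\begin{equation}\label{wdecay}
h\le w\le\Bigl(\frac{K}{3\delta}+h_0\Bigr)e^{-\kappa t}.
\end{equation}

We check that $w$ is a supersolution. We have $\partial_mB_m=(1+m^2x^2)/D^2$ and $1\le1+m^2x^2\le2$. By \eqref{ODE} and Lemma \ref{key},
\begin{align*}
w_t&=-6h+\frac{1-m}{D^2}\,(1+m^2x^2)\bigl(Ke^{-6t}-3m(1-m)\bigr)\\
&\ge-6h+\frac{1-m}{D^2}\bigl(Ke^{-6t}-6m(1-m)\bigr)\;\ge\;N(w).
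\end{align*}
Also $-h$ is a subsolution, since $N(-h)=6h+12h^2+8sh^3\ge6h=(-h)_t$.

At $t=0$ we have $-h=-h_0\le b_0\le h_0=w$. By (P2), $-h\le b\le w$ on $[0,T_{\max})$, which is \eqref{sandwich}. The stated bound follows from \eqref{wdecay}, and $T_{\max}=\infty$ by (P1).
\end{proof}

\begin{remark}\label{glued}
With $r=\tan(\theta/2)$ and $m=\frac{1-\lambda^2}{1+\lambda^2}$, $0<\lambda\le1$, one has
$$
sB_m=\frac{r^2}{\lambda^2+r^2}+\frac{1}{1+\lambda^2r^2}-1.
$$
This is the profile $u_\lambda$ of \cite{Tribe}, a superposition of an instanton and an anti-instanton of scale $\lambda$ at opposite poles. Bubbling corresponds to $m\to1$. The first term in \eqref{ODE} shrinks the two bubbles, but only by a bounded factor. The second term comes from their interaction \eqref{NB}, and makes them spread out and cancel.
\end{remark}

\section{Asymptotics}

\begin{proof}[Proof of Theorem \ref{main}]
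By Lemma \ref{ansatz}, $A_0=b_0\sigma$ with $b_0$ smooth and zonal on $\mathbb S^6$. Proposition \ref{decay} provides a smooth zonal solution $b$ of \eqref{beqn} for all $t\ge0$. Define
$$
A(t):=b(\cdot,t)\big|_{\mathbb S^4}\,\sigma.
$$
This family is smooth and equivariant. It solves \eqref{YMF} by Lemma \ref{reduction}, and by Lemma \ref{unique} it is the only smooth solution starting at $A_0$. Since $b$ is bounded, (P3) gives
\begin{equation}\label{smoothing}
\|A(t)\|_{C^\ell(\mathbb S^4)}\le C\|b(\cdot,t)\|_{C^\ell(\mathbb S^6)}\le C'\sup_{\mathbb S^6\times[t-1,t]}|b|
\qquad(t\ge1),
\end{equation}
with constants independent of $t$. By Proposition \ref{decay} the right-hand side tends to zero. Thus $A(t)\to0$ in $C^\infty$. In particular $F_{A(t)}\to0$ uniformly, so no bubble forms.

It remains to obtain the rate. Write \eqref{beqn} as the linear equation
\begin{equation}\label{linear}
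b_t=\Delta b+(V-6)b,\qquad V:=12b-8sb^2.
\end{equation}
By Proposition \ref{decay}, $|V|\le\rho(t):=C_*e^{-\kappa t}$ for some constant $C_*$. The functions $\pm h_0\exp\bigl(-6t+\int_0^t\rho\bigr)$ are therefore a supersolution and a subsolution of \eqref{linear}, and (P2) gives $|b|\le h_0e^{C_*/\kappa}e^{-6t}$. Together with \eqref{smoothing} and the smoothness of $A$ on $\mathbb S^4\times[0,1]$, this completes the proof.
\end{proof}

\begin{remark}
The exponent $6$ cannot be increased. If $b_0\ge\varepsilon>0$, then comparison with the subsolution $\varepsilon\exp\bigl(-6t-\int_0^t\rho\bigr)$ of \eqref{linear} gives $b\ge\varepsilon e^{-C_*/\kappa}e^{-6t}$ for all $t\ge0$.
\end{remark}

\end{document}
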